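# Left or right? A one-page proof of the lower bound for Rabin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that, under the Exponential Time Hypothesis, Rabin games with $n$ vertices and $k$ pairs cannot be solved in time $2^{o(k\log k)}n^{O(1)}$. We reduce directly from CNF-SAT and describe both players' strategies explicitly. The proof needs no sparsification lemma, no hardness result for $k\times k$ Clique, no permutations and no positional determinacy. It works for clauses of any width, so it keeps its content after the recently announced refutations of ETH. Changing one parameter shows that an algorithm with running time $(k!)^{1-\varepsilon}n^{O(1)}$ would solve CNF-SAT exponentially faster than exhaustive search.

## 1. Introduction

A *Rabin game* is played on a finite directed graph in which every vertex has an outgoing edge and belongs to one of two players, Steven and Audrey. A token starts at a designated vertex. The owner of the current vertex moves it along an edge, and this goes on forever.

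The winning condition is a list of $k$ pairs $(G_1,B_1),\dots,(G_k,B_k)$ of vertex sets, called *good* and *bad*. The number $k$ is also called the degree. A play *satisfies* a pair if it visits the good set infinitely often and the bad set only finitely often. Steven wins the play if it satisfies some pair. To *solve* the game is to decide whether Steven has a winning strategy. Strategies may depend on the whole history.

The Exponential Time Hypothesis (ETH) [7] says that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$. We give a new proof of the main theorem of Casares, Pilipczuk, Pilipczuk, Souza and Thejaswini [2].

**Theorem 1** ([1, 2]). *Assuming ETH, no algorithm solves Rabin games with $n$ vertices and $k$ pairs in time $2^{o(k\log k)}n^{O(1)}$.*

### Previous work

Emerson and Jutla [6] proved that solving Rabin games is NP-complete. Majumdar, Sağlam and Thejaswini [10] solve them in time $(k!)^{1+o(1)}n^{O(1)}$. Theorem 1 first followed from the work of Calude, Jain, Khoussainov, Li and Stephan [1], who use an involved reduction from Dominating Set.

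The simplest previous proof we know is that of [2], which recent work [5] still cites for this bound. Written out in full, it is the chain

> 3-SAT → sparse 3-SAT → 3-Colouring → $k\times k$ Clique → 4-Permutation SAT → Rabin games.

The first step is the sparsification lemma [7]. The next two are taken from Lokshtanov, Marx and Saurabh [9, Proposition 2.1 and Theorem 2.4]. The last two are the contribution of [2]. The final step also uses the theorem that Steven has a positional winning strategy whenever he has a winning strategy [6].

### What is new

We replace this chain by one direct construction, whose analysis uses no outside result. It proves the following unconditional statement, which implies Theorem 1.

**Theorem 2.** *Given a CNF formula $\varphi$ with $N\ge2$ variables and clauses of any width, one can construct in polynomial time a Rabin game with $O(N/\log N)$ pairs that Steven wins if and only if $\varphi$ is satisfiable. Consequently, a $2^{o(k\log k)}n^{O(1)}$-time algorithm for Rabin games gives a $2^{o(N)}|\varphi|^{O(1)}$-time algorithm for CNF-SAT.*

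The new idea is one extra move in each round, in which Audrey says "left" or "right". If the formula is unsatisfiable, she wins by truthfully reporting the movements of some pebbles on a grid. If it is satisfiable, Steven keeps his answers fixed, and the winning condition exposes her reports as false.

Section 2 contains the whole proof. Section 3 gives further consequences. One is that the exponent of $k!$ in [10] is conditionally optimal, which to our knowledge is new.

### The status of ETH

In October 2026, preprints by OpenAI and by Anthropic announced $2^{o(N)}$-time algorithms for SAT with any fixed clause width; see [11] for an account. These results make the hypothesis of Theorem 1 false. We do not use them, and what matters now is the reduction behind the theorem.

No $2^{o(N)}|\varphi|^{O(1)}$-time algorithm is known for clauses of unrestricted width [8], so Theorem 2 remains a meaningful lower bound. The proof in [2] also keeps its content, as a reduction from $k\times k$ Clique. Corollary 5 recovers that implication too.

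### Borrowed ideas

The loop in which Audrey names a clause and Steven names a way to satisfy it comes from [6] and is also used in [2]. Grouping variables into blocks of logarithmic size is standard, and the grid problem below is a rectangular form of $k\times k$ Hitting Set; see [9] for both. Our row and column pairs are analogous to the two families of variables in [2], and our argument for Steven adapts the extremal argument given there.

## 2. The proof

Write $[p]=\{1,\dots,p\}$. Logarithms are to base 2.

Consider a grid with $r$ rows and $q$ columns. Cell $(i,j)$ lies in row $i$ and column $j$, and columns are numbered from left to right. A *placement* is a set consisting of exactly one cell from each row. Let $C_1,\dots,C_m$ be nonempty sets of cells, with $m\ge1$.

**The game.** The players repeat the following round forever.

1. Audrey names a set $C_t$.
2. Steven names a cell $(i,j)\in C_t$.
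3. Audrey says "left" ($\mathsf L$) or "right" ($\mathsf R$).

Formally, the token starts at a vertex $s$, and the edges are

$$s\to C_t,\qquad C_t\to(i,j)\ \text{ for }(i,j)\in C_t,\qquad (i,j)\to(i,j,d)\to s\ \text{ for }d\in\{\mathsf L,\mathsf R\}.$$

Steven owns the vertices $C_t$, and Audrey owns the rest. There is one pair for each row and one for each column:

| Pair | Good set | Bad set |
|---|---|---|
| row $i$ | $\{(i,j,\mathsf R): j\in[q]\}$ | $\{(i,j,\mathsf L): j\in[q]\}$ |
| column $j$ | $\{(i,j,\mathsf L): i\in[r]\}$ | all cells strictly to the right of column $j$ |

The game has $1+m+3rq$ vertices and $r+q$ pairs.

**Lemma 3.** *Steven has a winning strategy if and only if some placement meets every set $C_t$.*

*Proof.* Suppose that a placement $P$ meets every set. Steven always names a cell of $P$. In any resulting play, let $(i,j)$ be a rightmost cell among those he names infinitely often.

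- If $(i,j,\mathsf L)$ is visited infinitely often, then the pair of column $j$ is satisfied, because cells further right are named only finitely often.
- Otherwise $(i,j,\mathsf L)$ is visited finitely often and $(i,j,\mathsf R)$ infinitely often. Then the pair of row $i$ is satisfied, because Steven names no other cell of that row.

Now suppose that no placement meets every set. Audrey keeps one pebble in each row, initially in column 1. The pebbles form a placement, so in each round she can name a set that contains no pebble. Steven must then name an empty cell $(i,j)$. Audrey moves the pebble of row $i$ to that cell and says truthfully whether it moved left or right.

- Rows are finite, so a pebble that moves right infinitely often also moves left infinitely often. Hence no row pair is satisfied.
- If the good set of column $j$ is visited infinitely often, then some pebble moves left onto column $j$ infinitely often. Between any two such moves, it is moved to a cell right of column $j$, which Steven has just named. So the bad set is also visited infinitely often. Hence no column pair is satisfied.

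Thus Audrey wins however Steven plays. ∎

*Proof of Theorems 2 and 1.* We may assume that $\varphi$ has at least one clause and no empty clause. Put

$$\ell=\lceil\tfrac12\log N\rceil,\qquad r=\lceil N/\ell\rceil,\qquad q=2^\ell\le2\sqrt N.$$

Split the variables into $r$ blocks of size $\ell$, padding the last block with unused variables. Let cell $(i,j)$ stand for the $j$-th truth assignment to block $i$. Placements are then exactly the truth assignments to all the variables.

For each clause, take the set of cells that make one of its literals true. A placement meets this set if and only if it satisfies the clause. By Lemma 3, Steven wins the game on these sets if and only if $\varphi$ is satisfiable.

The game is built in polynomial time and has $k=r+q=\Theta(N/\log N)$ pairs, so $k\log k=\Theta(N)$. Solving it in time $2^{o(k\log k)}n^{O(1)}$ therefore decides $\varphi$ in time $2^{o(N)}|\varphi|^{O(1)}$. This proves Theorem 2.

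A 3-CNF formula has $O(N^3)$ distinct clauses, so such an algorithm would solve 3-SAT in time $2^{o(N)}$. This proves Theorem 1. ∎

## 3. Further consequences

Nothing in this section is needed for Theorems 1 and 2.

### The exponent of $k!$

**Corollary 4.** *Let $0<\varepsilon<1$. If Rabin games can be solved in time $(k!)^{1-\varepsilon}n^{O(1)}$, then CNF-SAT with clauses of any width can be solved in time $2^{(1-\varepsilon/2)N}|\varphi|^{O(1)}$.*

*Proof.* Fix a rational $\gamma\in(0,1)$ with $(1-\varepsilon)/\gamma<1-\varepsilon/2$. Use the same reduction with $\ell=\lceil\gamma\log N\rceil$. Then

$$k\le \frac{N}{\gamma\log N}+1+2N^\gamma=(1+o(1))\frac{N}{\gamma\log N}.$$

For large $N$ we have $k\le N$, so $\log k!\le k\log N\le(1+o(1))N/\gamma$. Hence $(k!)^{1-\varepsilon}\le2^{(1-\varepsilon/2)N}$ for all large $N$. ∎

So the factor $(k!)^{1+o(1)}$ in [10] is optimal under the hypothesis that CNF-SAT of unrestricted width has no $2^{(1-\delta)N}|\varphi|^{O(1)}$-time algorithm for any $\delta>0$. This hypothesis appears in [4] and remains open [8, 11].

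### Grid cliques

In $p\times p$ Clique, the input is a graph on the cells $[p]\times[p]$. The question is whether some placement is a clique.

**Corollary 5** (first proved in [2]). *A $2^{o(k\log k)}n^{O(1)}$-time algorithm for Rabin games gives a $2^{o(p\log p)}$-time algorithm for $p\times p$ Clique.*

*Proof.* For every two nonadjacent cells $u,v$ in different rows, take the set of all other cells in those two rows. (If there are no such $u,v$, answer yes.) This set is nonempty, and a placement misses it exactly when it contains both $u$ and $v$. So the placements meeting every set are exactly those that are cliques. Lemma 3 gives an equivalent game with $2p$ pairs and $O(p^4)$ vertices. ∎

The lower bound thus also holds under Szeider's $k\times k$ Clique Hypothesis, which says that no such clique algorithm exists (see [11, Section 3]).

### Circuits

**Corollary 6.** *Theorem 2 and Corollary 4 also hold when $\varphi$ is a Boolean circuit with $N$ inputs and AND, OR and NOT gates.*

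*Proof.* Push the negations to the inputs by De Morgan's laws, keeping a positive and a negative copy of each gate. Replace each literal by the OR of the cells that make it true. The result is a monotone circuit whose inputs are cells. Evaluate it on a placement by setting exactly the cells of that placement to true. It then agrees with $\varphi$ on the corresponding assignment.

Replace the first two moves of each round by a walk from the output gate down to a cell. Audrey chooses the next step at AND gates, and Steven at OR gates. The third move and the pairs are unchanged.

If a placement satisfies the circuit, Steven can keep the walk on true gates, so it ends in a cell of that placement. If a placement falsifies the circuit, Audrey can keep the walk on false gates, so it ends outside that placement. These are the only properties of the first two moves used in Lemma 3. The game still has polynomial size and $r+q$ pairs. ∎

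### Muller and generalised parity games

As in [2], two standard translations (see also [3]) transfer the bound.

For Muller games, give colour $2h-1$ to the vertices of $G_h$ and colour $2h$ to those of $B_h$; a vertex may have several colours. Steven wins if, for some $h$, the set of colours seen infinitely often contains $2h-1$ but not $2h$. For the games of Theorem 2, listing all winning colour sets takes time $2^{O(k)}=2^{o(N)}$.

For $k$-dimensional 3-parity games, let coordinate $h$ be 3 on $B_h$, 2 on $G_h\setminus B_h$, and 1 elsewhere. Steven wins if, in some coordinate, the largest value seen infinitely often is even.

Both translations preserve the winner of every play. Hence a $2^{o(k\log k)}n^{O(1)}$-time algorithm for Muller games with $k$ colours, or for $k$-dimensional 3-parity games, would also solve CNF-SAT in time $2^{o(N)}|\varphi|^{O(1)}$. We make no claim about the separate closing statement of [2] on two-dimensional parity games.
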